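\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\newcommand\R{\mathbf{R}}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title[The contact set of free and fixed boundaries]
{Size and smoothness of the contact set of free and fixed boundaries
in a problem from superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve
\begin{equation*}
\Delta u=\chi_{\{|\nabla u|\neq0\}}\ \text{in}\ B_1^+\subset\R^n,
\qquad u=0\ \text{on}\ B_1\cap\{x_1=0\}.
\end{equation*}
The free boundary is known to be tangent to the fixed one wherever the two
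meet. We describe the set where they meet. Unless $u\equiv x_1^2/2$, every
contact point has a finite integer order and a unique tangent polynomial, and
the contact set is rectifiable with locally finite $\mathcal H^{n-2}$ measure.
Near the points of lowest order it is a $C^\infty$ manifold. In the plane,
contact points are isolated and the patches of zero gradient do not accumulate
at the fixed boundary. The results apply in particular to the classical
obstacle problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the set along which the free boundary reaches the fixed
one in the problem
\begin{equation}\label{pr}
\left\{
\begin{array}{ll}
\Delta u=\chi_{\{|\nabla u|\neq0\}} & \text{in}\ B_1^+,\\
u=0 & \text{on}\ \Pi\cap B_1,
\end{array}
\right.
\end{equation}
where $n\geq2$, $\Pi=\{x_1=0\}$ and $B_1^+=B_1\cap\{x_1>0\}$. We write
$\Omega=\{x\in B_1^+:\nabla u(x)\neq0\}$ and $\Lambda=B_1^+\setminus\Omega$.
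The components of $\Lambda$ are the \emph{patches},
$\Gamma=\partial\Omega\cap B_1^+$ is the free boundary, and
\begin{equation*}
\Gamma^*=\{p\in\Pi\cap B_1:\ p\in\overline\Omega,\ \nabla u(p)=0\}
\end{equation*}
is the \emph{contact set}. It contains every limit point of $\Gamma$ on
$\Pi\cap B_1$. No sign is imposed on $u$, and $u$ may have different values on
different patches. Solutions of the classical and of the no-sign obstacle
problem with zero data on $\Pi$ are solutions of \eqref{pr}.

It is known that $\Gamma$ is tangent to $\Pi$ at the points of $\Gamma^*$.
This says nothing about $\Gamma^*$ itself, since a smooth graph can touch a
plane along any closed set. Our question is how large and how regular
$\Gamma^*$ is.

\medskip
\noindent\textbf{Notations.}
\begin{equation*}
\begin{array}{ll}
x=(x_1,x')=(x_1,x'',x_n) & \quad x'\in\R^{n-1},\ x''\in\R^{n-2},\\
B_r^+(p),\ S_r^+(p) & \quad B_r(p)\cap\{x_1>0\},\ \
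                            \partial B_r(p)\cap\{x_1>0\},\\
\partial_i,\ \partial_\nu & \quad\text{derivatives along $e_i$ and along a
                            vector $\nu$},\\
t_+,\ t_- & \quad\max(t,0),\ \max(-t,0),\\
w & \quad u-x_1^2/2,\\
b & \quad\text{the restriction of $\partial_1u$ to $\Pi$},\\
Z=Z(u) & \quad\Gamma^*\cap\overline{B_{1/2}}.
\end{array}
\end{equation*}

The equation in \eqref{pr} comes from the mean-field theory of
superconducting vortices \cite{Ch}. Its interior theory was developed in
\cite{CS,CSS}, and the interior singular set was recently described in
\cite{CFLW}. In the plane the interior free boundary is described by Sakai's
theorem \cite{Sa}. Near the fixed boundary, Uraltseva \cite{U} (for $u\geq0$)
and Shahgholian and Uraltseva \cite{SU} (for $u=0$ on $\Lambda$) proved that
$\Gamma$ is a $C^1$ graph tangent to $\Pi$. For the full problem \eqref{pr},
Matevosyan \cite{M} proved the $C^{1,1}$ estimate, classified the solutions in
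a half space and deduced tangential touch. That paper is our starting point.
Other boundary data are treated in \cite{An} and fully nonlinear operators in
\cite{IM,I}; see also \cite[Chapter 8]{PSU}.

As far as we know, no bound on the size of $\Gamma^*$ and no smoothness result
for it has been available, even for $u\geq0$. The corresponding questions have
been studied for the Bernoulli problem near a fixed boundary
\cite{CLS,DSV,FSV} and for the thin obstacle problem \cite{FoS}.

\begin{definition}
The class $P^+(M)$ consists of the solutions
$u\in C^{1,1}(\overline{B_1^+})$ of \eqref{pr} with $|D^2u|\leq M$.
\end{definition}

By the estimates of \cite{M,IM}, every bounded solution belongs to such a
class after restriction to a smaller ball and rescaling.

\begin{definition}
For $p\in\Pi$ and $r>0$ put
\begin{equation*}
H(p,r)=r^{1-n}\int_{S_r^+(p)}w^2,\qquad
D(p,r)=r^{2-n}\int_{B_r^+(p)}|\nabla w|^2,
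\end{equation*}
and, if $H(p,r)>0$,
\begin{equation*}
N(p,r)=\frac{D(p,r)}{H(p,r)},\quad m(p,r)=\frac{H(p,r)^{1/2}}{r^2},\quad
w_{p,r}(x)=\frac{w(p+rx)}{H(p,r)^{1/2}}.
\end{equation*}
\end{definition}

For $u\equiv x_1^2/2$ the contact set is all of $\Pi\cap B_1$. In the four
theorems below, $u\in P^+(M)$ is any other solution. The first is a unique
continuation theorem, which assigns an order to each contact point. The second
and third are our main results.

\medskip
\noindent\textbf{Theorem A}. \textsl{For every $p\in\Gamma^*$ the limit
$k=k(p)=N(p,0^+)$ exists and is an integer, $k\geq2$. As $r\to0$, the
functions $w_{p,r}$ converge to a non-zero harmonic polynomial $Q_p$ which is
homogeneous of degree $k$ and vanishes on $\Pi$. Moreover:}
\begin{itemize}
\item[a)] \textsl{If $k\geq3$, then $w(p+x)=cQ_p(x)+o(|x|^k)$ with $c>0$, and
$\Lambda\subset\{x_1\leq C|x-p|^{k-1}\}$ near $p$.}
\item[b)] \textsl{Near $p$, the contact points of order $k$ lie on a Lipschitz
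graph over the subspace $\{\xi\in\Pi:\partial_\xi Q_p\equiv0\}$, whose
dimension is at most $n-2$. In particular, $\Gamma^*$ is countably
$(n-2)$-rectifiable.}
\end{itemize}

\medskip
\noindent\textbf{Theorem B}. \textsl{The set $\Gamma^*$ has locally finite
$\mathcal H^{n-2}$ measure. More precisely, there is $r_0=r_0(n,M)>0$ such
that $N(\cdot,r_0)$ is bounded on $Z$, and if $N_0$ is an upper bound, then
for every $s\in(0,1)$ the set $Z$ can be covered by $C(n,M,N_0)\,s^{2-n}$
balls of radius $s$.}

\medskip
\noindent\textbf{Theorem C}. \textsl{The contact points of order two form a
relatively open subset of $\Gamma^*$, and this subset is an
$(n-2)$-dimensional $C^\infty$ manifold. Near such a point, in suitably
rotated coordinates on $\Pi$, we have $\Gamma^*=\Pi\cap\{x_n=\psi(x'')\}$ with
$\psi\in C^\infty$, and one of the following holds:}
\begin{itemize}
\item[a)] \textsl{$\Lambda$ is empty and $u$ is analytic up to $\Pi$;}
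\item[b)] \textsl{$u\geq0$ and $\Lambda=\{0<x_1\leq f(x')\}$, where $f\geq0$
is Lipschitz and $\{f>0\}=\{x_n<\psi(x'')\}$.}
\end{itemize}

\medskip
\noindent\textbf{Theorem D}. \textsl{Let $n=2$. Every contact point $p$ is
isolated. Near $p$, on each side of the line $\{x_2=p_2\}$, the set $\Lambda$
is either empty or a single patch $\{0<x_1\leq f(x_2)\}$ with $f>0$.
Consequently, only finitely many patches meet $B_{1/2}$.}

\medskip
In case b) of Theorem C the free boundary itself is not even
$C^{1,\mathrm{Dini}}$ at the contact point (Remark \ref{rem-dini}). So the
edge of the free boundary is much smoother than the free boundary.

Two examples show the limits of these statements. Every non-zero polynomial
$q$ on $\Pi$ equals $\partial_1Q|_\Pi$ for some harmonic polynomial $Q$
vanishing on $\Pi$, and $u=x_1^2/2+Q$ solves \eqref{pr} with
$\Gamma^*=\{q=0\}\cap B_1$. Thus all orders occur, the dimension $n-2$ is
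optimal, the constant in Theorem B must depend on $N_0$, and $\Gamma^*$ need
not be a manifold at points of higher order. Next, Theorem B is false for
general $C^\infty$ fixed boundaries. If $\gamma\geq0$ is smooth, then
$(x_1)_+^2/2$ is a solution in $\{x_1>-\gamma(x')\}$ with zero boundary data,
and its contact set $\{\gamma=0\}$ can be any closed set. We do not treat
curved analytic boundaries, and we do not prove that $\psi$ is analytic.

The proofs start from the observation that $u\leq0$ on all patches close to
$\Pi$. This sign makes Almgren's frequency of $w$ monotone, by the computation
that Figalli and Serra \cite{FS} made at interior singular points of the
obstacle problem. The covering argument for Theorem B follows the scheme of
Naber and Valtorta \cite{NV} for critical sets. For Theorems C and D we must
exclude patches that float above $\Pi$ and accumulate at a contact point.
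Below such a patch the tangential derivatives of $u$ need not have a sign, and
we use a slightly tilted direction instead. Finally, the smoothness of $\psi$
comes from a boundary Harnack principle for quotients of derivatives of $u$,
an idea that goes back to \cite{AC}. The usual bootstrap \cite{DS} would
improve the regularity of $\partial\Omega$ and so cannot apply here. We
differentiate only along the level sets of $u$, using a commutator identity.

\section{Some Useful Tools}

\noindent\textbf{Known Results}

The rescaling $u(p+rx)/r^2$, $p\in\Pi$, preserves the equation and the bound
$M$. Hence in local statements we may put the contact point at the origin. We
use the following facts.

\begin{itemize}
\item[(K1)] \cite{CSS}, \cite[Chapter 3]{PSU}. The set $\Gamma$ has Lebesgue
measure zero. A $C^1_{loc}$ limit of solutions with uniformly bounded second
derivatives is a solution.

\item[(K2)] \cite[Theorem B]{M}. A solution in $\{x_1>0\}$ which has bounded
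second derivatives and vanishes on $\Pi$ is either $\frac12x_1^2+x_1\ell(x')$
with $\ell$ affine, or
\begin{equation*}
\tfrac12\big[(x_1-\alpha)_-^2+(x_1-\beta)_+^2-\alpha^2\big],
\qquad 0\leq\alpha<\beta\leq\infty.
\end{equation*}

\item[(K3)] \cite[Theorem C and its proof]{M}, \cite[Chapter 8]{PSU}. If
$u_j\in P^+(M)$, $p_j\in Z(u_j)$ and $r_j\to0$, then a subsequence of
$u_j(p_j+r_jx)/r_j^2$ converges, in $C^1$ on bounded sets, to
$\frac12x_1^2+x_1\ell(x')$ with $\ell$ linear. (This is (K2) combined with the
non-degeneracy estimate $\sup_{B_r^+(p)}u\geq cr^2$.)
\end{itemize}
The limits in (K3) have no critical points in $\{x_1>0\}$. So there is a
modulus of continuity $\sigma$, depending only on $n$ and $M$, such that
\begin{equation}\label{touch}
x_1\leq\sigma(|x-p|)\,|x-p|\qquad\text{for}\ x\in\Lambda,\ p\in Z.
\end{equation}

\medskip
\noindent\textbf{Directional Monotonicity}

The next two lemmas will also be applied to rescaled solutions. The first is
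the barrier argument of \cite{C,CSS}. The second extends an argument from the
proof of \cite[Theorem B]{M}.

\begin{lemma}\label{barrier}
Let $\kappa>0$, $y\in A=B_r^+(y)\subset B_1^+$, and let $h$ be one of the
functions $\partial_\nu u-\kappa u$ and $\partial_\nu u-\kappa|\nabla u|^2$.
If $h\geq0$ on $\overline A\cap(\Lambda\cup\Pi)$ and
$h\geq-\kappa r^2/(2n^2)$ in $A$, then $h(y)\geq0$.
\end{lemma}

\proof In $\Omega$ we have $\Delta u=1$ and
$\Delta|\nabla u|^2=2|D^2u|^2\geq2/n$, so $\Delta h\leq-\kappa/n$. Hence
$h+\kappa|x-y|^2/(2n^2)$ is superharmonic in $A\cap\Omega$ and non-negative on
the boundary of this set. \qed

\begin{lemma}\label{ray}
Let $\partial_\nu u\geq\kappa|\nabla u|^2$ in an open convex set
$A\subset B_1^+$, where $\kappa>0$. If $z\in\Lambda\cap A$, $t>0$ and
$z-t\nu\in A$, then $z-t\nu\in\Lambda$ and $u(z-t\nu)=u(z)$.
\end{lemma}

\proof Suppose first that $B_\delta(z)\subset\Lambda$ for a small $\delta$.
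Then $u\leq u(z)$ in the tube $B_\delta(z)-[0,t]\nu$. Since $u$ is
subharmonic, it is constant there. By continuity, the lemma also holds when
$z$ is a limit of interior points of $\Lambda$.

No other case occurs. Otherwise (K1) would give $\Delta u=1$ near $z$, and
$\partial_\nu u$ would be a non-negative harmonic function vanishing at $z$.
Then $\partial_\nu u$, and so $\nabla u$, would vanish near $z$, which
contradicts $\Delta u=1$. \qed

\medskip
\noindent\textbf{The Sign of $u$ on the Patches}

\begin{lemma}\label{sign}
There is $r_0=r_0(n,M)\in(0,1/4)$ with the following property. If
$z\in\Lambda\cap B_{3/4}$, $z_1\leq r_0$ and $u(z)\geq0$, then
$(t,z')\in\Lambda$ for all $0<t\leq z_1$. In particular $u(z)=0$ and
$b(0,z')=0$.
\end{lemma}

\proof It suffices to prove the claim for $\frac34z_1\leq t\leq z_1$ and to
iterate. Suppose that this fails for solutions $u_j$ and points $z^j$ with
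$z_1^j\to0$. Rescale around the projection of $z^j$ to $\Pi$, so that $z^j$
becomes $e_1$. A subsequence converges to a solution $u_0$ in the half space
with $\nabla u_0(e_1)=0$ and $u_0(e_1)\geq0$. By (K2),
$u_0=\frac12(x_1-\beta)_+^2$ with $1\leq\beta\leq\infty$. Thus
$\partial_1u_0-|\nabla u_0|^2\geq0$ in $B_1(e_1)$. For large $j$, Lemma
\ref{barrier} gives the same inequality for the rescaled $u_j$ in
$B_{1/2}(e_1)$. Lemma \ref{ray} now gives a contradiction. \qed

\medskip
Therefore, in $B_{r_0}^+(p)$ with $p\in Z$,
\begin{equation}\label{weq}
\Delta w=-\chi_\Lambda,\qquad\text{and}\qquad
w\leq-\tfrac12x_1^2,\quad\nabla w=-x_1e_1\quad\text{on}\ \Lambda.
\end{equation}
So $w$ is superharmonic, and it is harmonic where it is positive. Hence $|w|$
is subharmonic. For $i\geq2$ the function $|\partial_iw|=|\partial_iu|$ is
subharmonic as well, because $\partial_iu$ is harmonic in $\Omega$ and
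vanishes on $\Lambda$. All these functions vanish on $\Pi$. Comparing $|w|$
with its Poisson integral in $B_{2r}^+(p)$, and then using \eqref{weq}, we get
for $2r\leq r_0$
\begin{equation}\label{height}
|w|\leq Cm(p,2r)\,r\,x_1\ \ \text{in}\ B_r^+(p),\qquad
x_1\leq Cm(p,2r)\,r\ \ \text{on}\ \Lambda\cap B_r(p).
\end{equation}
Note also that $m(p,r)\leq C(n,M)$, since $w$ and $\nabla w$ vanish at $p$.

\medskip
\noindent\textbf{Monotonicity of the Frequency}

\begin{lemma}\label{freq}
Let $u\not\equiv x_1^2/2$ and $p\in Z$. On $(0,r_0]$ we have $H(p,\cdot)>0$,
and $N(p,\cdot)$ is non-decreasing and at least $2$. For $0<t<r\leq r_0$,
\begin{equation}\label{doubling}
\Big(\frac rt\Big)^{2N(p,t)}\leq\frac{H(p,r)}{H(p,t)}
\leq2\Big(\frac rt\Big)^{3N(p,r)}.
\end{equation}
\end{lemma}

\proof If $H(p,r)=0$, then $w=0$ in $B_r^+(p)$, since $|w|$ is subharmonic.
The interior of $\{w=0\}$ is relatively closed in $B_1^+$: at its limit points
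$\nabla u=x_1e_1\neq0$, so $w$ is harmonic near them. Thus $w\equiv0$, which
we have excluded.

Put
\begin{equation*}
I=r^{2-n}\int_{B_r^+(p)}w\Delta w,\qquad
J=r^{2-n}\int_{B_r^+(p)}\big((x-p)\cdot\nabla w\big)\Delta w.
\end{equation*}
By \eqref{weq}, $0\leq J=r^{2-n}\int_{\Lambda\cap B_r(p)}x_1^2\leq2I$. Let
$w_r$ be the radial derivative of $w$ about $p$. The Green and Rellich
identities have no terms on $\Pi$, and they give
\begin{equation*}
rH'=2r^{2-n}\int_{S_r^+(p)}ww_r=2(D+I),\qquad
rD'=2r^{3-n}\int_{S_r^+(p)}w_r^2-2J.
\end{equation*}
By the Cauchy--Schwarz inequality, $rD'\geq2(D+I)^2/H-4I$. It follows that the
Weiss energy \cite{W} satisfies
\begin{equation*}
r^5\Big(\frac{D-2H}{r^4}\Big)'\geq\frac2H\,(D+I-2H)^2\geq0.
\end{equation*}
By (K3) this energy tends to zero as $r\to0$, because $D=2H$ for the functions
$x_1\ell(x')$. Hence $N\geq2$, and then
\begin{equation*}
rN'\geq\frac{2I}H\Big(N+\frac IH-2\Big)\geq2\Big(\frac IH\Big)^2.
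\end{equation*}
Finally, $r(\log H)'=2N+2I/H$. With $L=\log(r/t)$, the last inequality gives
$2\int_t^r(I/H)\,ds/s\leq(2N(p,r)L)^{1/2}\leq N(p,r)L+\frac12$. This proves
\eqref{doubling}. \qed

\medskip
In particular $N(\cdot,r_0)$ is continuous, and so bounded, on the compact set
$Z$.

\medskip
\noindent\textbf{Blow-Up Limits}

Fix $M$ and $N_0$. We call a sequence $(u_j,p_j)$ \emph{admissible} if
$u_j\in P^+(M)$, $u_j\not\equiv x_1^2/2$, $p_j\in Z(u_j)$ and
$N(p_j,r_0)\leq N_0$. Quantities centred at $p_j$ refer to $u_j$. Given
$r_j\to0$, we write
\begin{equation*}
W_j=w_{p_j,r_j},\quad m_j=m(p_j,r_j),\quad
U_j(x)=\frac{u_j(p_j+r_jx)}{r_j^2}=\frac{x_1^2}2+m_jW_j(x).
\end{equation*}
The frequency of a harmonic polynomial $Q$ vanishing on $\Pi$ is denoted by
$N_Q$. Recall that $N_Q(q,0^+)$ is the order of vanishing of $Q$ at $q$. If
$N_Q(q,\cdot)$ equals $k$ on an interval, then $Q$ is homogeneous of degree
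$k$ about $q$.

\begin{lemma}\label{compact}
Let $(u_j,p_j)$ be admissible and $r_j\to0$. Along a subsequence, $W_j$
converges to a non-zero harmonic polynomial $Q$ vanishing on $\Pi$, in the
following sense.
\begin{itemize}
\item[a)] On every $B_R^+$, the functions $W_j$ and $\partial_iW_j$, $i\geq2$,
converge uniformly, and $\nabla W_j$ converges in $L^2$.
\item[b)] If $q_j\in Z(u_j)$ and $(q_j-p_j)/r_j\to q$, then
$N(q_j,sr_j)\to N_Q(q,s)$ for every $s>0$, and $\nabla Q(q)=0$.
\item[c)] If $y\in\Pi$ and $\partial_1Q(y)>0$, then $W_j\geq cx_1$ in
$B_c^+(y)$ for large $j$, where $c=c(Q,y)>0$.
\end{itemize}
\end{lemma}

\proof Fix $R$. By \eqref{height} and \eqref{doubling}, $|W_j|\leq Cx_1$ in
$B_R^+$. By \eqref{touch} and \eqref{height}, the set $\Lambda(U_j)\cap B_R$
lies in a strip $\{x_1\leq\theta_j\}$, where $\theta_j\to0$ and
$\theta_j\leq Cm_j$. Since $\Delta W_j=-m_j^{-1}\chi_{\Lambda(U_j)}$, we get
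$\int_{B_R^+}|\Delta W_j|\leq C$.

Let $h_j$ be harmonic in $B_R^+$ with the same boundary values as $W_j$. Then
$|h_j|\leq Cx_1$. The difference $W_j-h_j$ is superharmonic, and harmonic
outside the strip. Therefore
\begin{equation*}
0\leq W_j-h_j\leq C\theta_j,\qquad
\int_{B_R^+}|\nabla(W_j-h_j)|^2=\int_{B_R^+}(W_j-h_j)|\Delta W_j|
\leq C\theta_j.
\end{equation*}
By odd reflection, a subsequence of $h_j$ converges smoothly in
$\overline{B^+_{R/2}}$. A diagonal argument gives a harmonic limit $Q$. It has
norm one in $L^2(S_1^+)$, and it is a polynomial by \eqref{doubling}.

For $i\geq2$, the functions $|\partial_iW_j|$ are subharmonic, vanish on $\Pi$
and are bounded in $L^2$. So they are bounded by $Cx_1$ on bounded sets. Away
from $\Pi$ the $W_j$ are harmonic for large $j$ and converge smoothly. This
proves a). The first claim in b) follows from a). The second holds because
$N_Q(q,\cdot)\geq2$. Part c) follows from $W_j\geq h_j$. \qed

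\begin{lemma}\label{mono}
In the situation of Lemma \ref{compact}, let $y\in\Pi$, $\rho>0$, $c>0$, and
let $e\in\Pi$ be a unit vector with $\partial_eQ\geq cx_1$ in
$B_{2\rho}^+(y)$. For large $j$, uniformly in $e$, there is $\kappa_j>0$ such
that the following holds.
\begin{itemize}
\item[a)] $\partial_eU_j\geq\kappa_jU_j$ in $B_\rho^+(y)$.
\item[b)] If $\partial_1U_j\leq0$ on $\Pi\cap B_{2\rho}(y)$, then there are
$\epsilon_j\in(0,1/4)$ and $\kappa_j'>0$ such that
$\partial_\nu U_j\geq\kappa_j'|\nabla U_j|^2$ in $B_\rho^+(y)$ for
$\nu=e-\epsilon_je_1$.
\end{itemize}
\end{lemma}

\proof In $B_{2\rho}^+(y)$ we have $\partial_eU_j\geq m_j(cx_1-o(1))$,
$|\nabla U_j|\leq C$ and $U_j\leq Cx_1$. Take $\kappa_j=cm_j/C$. Then
$h=\partial_eU_j-\kappa_jU_j\geq-o(m_j)$. Also $h=0$ on $\Pi$, and $h\geq0$ on
$\Lambda(U_j)$ by Lemma \ref{sign}. So a) follows from Lemma \ref{barrier}.

For b), put $\beta=-\partial_1U_j(0,x')\in[0,C]$. Then
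$-\partial_1U_j\geq\beta-Mx_1$ and $|\nabla U_j|^2\leq C(\beta+x_1)$. So for a
small constant $c_1>0$,
\begin{equation*}
-\partial_1U_j-c_1|\nabla U_j|^2\geq-Cx_1\qquad\text{in}\ B_{2\rho}^+(y).
\end{equation*}
Take $\epsilon_j=c_2m_j$ with $c_2$ small, and $\kappa_j'=c_1\epsilon_j$. Then
$h=\partial_\nu U_j-\kappa_j'|\nabla U_j|^2$ satisfies $h\geq-o(m_j)$. It is
non-negative on $\Pi$ and zero on $\Lambda(U_j)$, so Lemma \ref{barrier}
applies again. \qed

\section{Proof of Theorem A}

The following lemma says that the blow-up cannot drift while the frequency
stays almost constant, however many scales this lasts.

\begin{lemma}\label{unique}
Let $(u_j,p_j)$ be admissible and $0<t_j\leq r_j\to0$. Suppose that
$N(p_j,t_j)$ and $N(p_j,2r_j)$ tend to the same number $k$, and that
$w_{p_j,r_j}\to Q$. Then $k$ is an integer, $Q$ is homogeneous of degree $k$,
and $w_{p_j,t_j}\to Q$.
\end{lemma}

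\proof For any $s_j\in[t_j,r_j]$, every limit of $w_{p_j,s_j}$ has frequency
$k$ on $[1,2]$. So it is homogeneous of degree $k$, and $k\geq2$ is an
integer.

\smallskip
\noindent{\sl Case 1.} $k\geq3$. By (K3), every limit of $m_jW_j$ has the form
$x_1\ell(x')$. Since $Q$ has degree $k\geq3$, this forces $m_j\to0$. Write
$m(s)=m(p_j,s)$. For large $j$, \eqref{doubling} gives
\begin{equation}\label{mdecay}
m(s)\leq m_j\,(s/r_j)^{1/2}\qquad\text{for}\ t_j\leq s\leq r_j.
\end{equation}
Let $\mathcal Y$ be the space of harmonic polynomials that are homogeneous of
degree $k$ and vanish on $\Pi$. Let $a(s)$ be the orthogonal projection of
$s^{-k}w(p_j+s\,\cdot)$ to $\mathcal Y$ in $L^2(S_1^+)$. By the first
paragraph, $w_{p_j,s}-a(s)/|a(s)|\to0$ in $L^2(S_1^+)$, uniformly for
$s\in[t_j,r_j]$. In particular $|a(s)|\geq\frac12s^{2-k}m(s)$. For
$Y\in\mathcal Y$, Green's identity gives
\begin{equation*}
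\frac d{ds}\langle a(s),Y\rangle
=-s^{1-n-2k}\int_{\Lambda\cap B_s(p_j)}Y(x-p_j)\,dx.
\end{equation*}
In the last integral $|Y(x-p_j)|\leq C|Y|s^{k-1}x_1$, and $x_1\leq Cm(s)s$ by
\eqref{height} and \eqref{doubling}. Hence
\begin{equation}\label{ode}
s|a'(s)|\leq Cs^{2-k}m(s)^2\leq Cm(s)|a(s)|.
\end{equation}
By \eqref{mdecay}, the total variation of $a/|a|$ on $[t_j,r_j]$ is at most
$Cm_j$, which tends to zero.

\smallskip
\noindent{\sl Case 2.} $k=2$. Here $Q=c_nx_1(e\cdot x)$, and any limit of
$w_{p_j,t_j}$ is $Q'=c_nx_1(e'\cdot x)$, where $e,e'\in\Pi$ are unit vectors
and $c_n>0$. Let $\tau\in\Pi$ be a unit vector with $\tau\cdot e>0$. By Lemma
\ref{mono} a), for large $j$ we have $\partial_\tau u_j>0$ wherever $u_j>0$ in
$B_{r_j}^+(p_j)$. By (K3), $u_j(p_j+t_je_1/2)>0$ for large $j$. Hence
$\partial_\tau Q'(e_1/2)\geq0$, that is, $\tau\cdot e'\geq0$. As this holds
for all such $\tau$, we get $e'=e$. \qed

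\medskip
Let $p\in Z$. The limit $k=N(p,0^+)$ exists by Lemma \ref{freq}. Lemma
\ref{unique}, applied with $u_j=u$, $p_j=p$ and arbitrary $t_j\leq r_j\to0$,
shows that $k$ is an integer and that $w_{p,r}$ has a unique limit $Q_p$.

If $k\geq3$, then \eqref{ode} holds for all small $s$, with
$m(s)\leq Cs^{1/2}$. So $a(s)$ has a non-zero limit as $s\to0$. This gives the
expansion in a), and also $m(s)\leq Cs^{k-2}$. The bound on $\Lambda$ then
follows from \eqref{height}.

Next we claim that
\begin{equation}\label{uniform}
w_{p_j,t_j}\to Q_p\quad\text{if}\quad
p_j\in Z,\ k(p_j)=k,\ p_j\to p,\ t_j\to0.
\end{equation}
Choose $r_j\to0$ with $t_j+|p_j-p|=o(r_j)$. Since $w_{p,r_j}\to Q_p$, Lemma
\ref{compact} gives $w_{p_j,r_j}\to Q_p$ and $N(p_j,2r_j)\to k$. Also
$N(p_j,t_j)\geq k$. So \eqref{uniform} follows from Lemma \ref{unique}.

Let now $p_j\neq q_j$ be points of order $k$ which tend to $p$. Put
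$t_j=|q_j-p_j|$ and suppose that $(q_j-p_j)/t_j\to\xi$. As above,
$N(q_j,st_j)\to k$ for every $s$. By \eqref{uniform} and Lemma \ref{compact}
b), $Q_p$ is homogeneous of degree $k$ about both $0$ and $\xi$. Subtracting
the two Euler identities gives $\partial_\xi Q_p\equiv0$. So, near $p$, all
secants of the set of points of order $k$ make a small angle with
$V=\{\xi\in\Pi:\partial_\xi Q_p\equiv0\}$. This set therefore lies on a
Lipschitz graph over $V$. Finally $V\neq\Pi$, since otherwise $Q_p$ would be a
multiple of $x_1$. \qed

\section{Proof of Theorem B}

In this section $N(\cdot,r_0)\leq N_0$ on $Z$, and constants may depend on
$n$, $M$ and $N_0$. We argue by induction on the frequency.

\begin{lemma}\label{drop}
Given an integer $k$ and $\epsilon,\epsilon'>0$, there are
$\theta,r_*\in(0,1)$ such that, for $p\in Z$ and $r\leq r_*$, the inequality
$N(p,r)\leq k+1-\epsilon$ implies $N(p,\theta r)\leq k+\epsilon'$.
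\end{lemma}

\proof Otherwise there are an admissible sequence and $\theta_j,r_j\to0$ such
that $k+\epsilon'\leq N(p_j,\cdot)\leq k+1-\epsilon$ on $[\theta_jr_j,r_j]$.
By monotonicity, this interval contains some $[s_j,2s_j]$ on which the
oscillation of $N(p_j,\cdot)$ tends to zero. By Lemma \ref{unique}, every
limit of $N(p_j,s_j)$ is an integer. This is a contradiction. \qed

\begin{lemma}\label{cover}
For each integer $k\geq2$ there is a small $\epsilon=\epsilon_k>0$ with the
following property. Let $0<s\leq r\leq\epsilon^2$. Let $E\subset Z$ have
diameter at most $r$, and let $N(p,r/\epsilon)\leq k+\epsilon$ for $p\in E$.
Then $E$ is covered by balls $B_{t_i}(p_i)$ with
\begin{equation*}
s/2\leq t_i\leq2r,\qquad\sum_it_i^{n-2}\leq C(n)\,r^{n-2},
\end{equation*}
such that, whenever $t_i\geq s$, we have $N(p,t_i)\leq k-\epsilon$ for all
$p\in E\cap B_{t_i}(p_i)$.
\end{lemma}

\proof Suppose that there is a sequence of counterexamples with
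$\epsilon\to0$. We omit the index of the sequence, and limits are taken along
a subsequence. For $q\in E$ let
\begin{equation*}
t(q)=\inf\{t\in[s,r_0]:N(q,t)>k-\epsilon\},
\end{equation*}
with $\inf\emptyset=\infty$, and let $E_t=\{q\in E:t(q)\leq t\}$. If $E_{2r}$
is empty, one ball of radius $2r$ is a suitable cover. So $E_{2r}$ is not
empty, and the $1$-Lipschitz function
\begin{equation*}
\rho(p)=\inf_{q\in E}\big(t(q)+|p-q|\big)
\end{equation*}
satisfies $s\leq\rho(p)\leq\min(t(p),3r)$ on $E$.

By Vitali's lemma there are $p_i\in E$ such that, with $\rho_i=\rho(p_i)$ and
$t_i=\rho_i/2$, the balls $B_{\rho_i/10}(p_i)$ are disjoint and the balls
$B_{t_i}(p_i)$ cover $E$. If $p\in E\cap B_{t_i}(p_i)$, then
$t(p)\geq\rho(p)>t_i$. Hence $N(p,t_i)\leq k-\epsilon$ when $t_i\geq s$. To
reach a contradiction it remains to bound $\sum\rho_i^{n-2}$. For each $i$
choose $q_i\in E$ with $t(q_i)+|p_i-q_i|\leq2\rho_i$.

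The diameter of $E$ is negligible at the scale $r/\sqrt\epsilon$. So the
functions $w_{q,r/\sqrt\epsilon}$, $q\in E$, have a common limit $Q$. If
$q\in E_t$, then $|N(q,\cdot)-k|\leq\epsilon$ on $[t,r/\epsilon]$. By Lemma
\ref{unique}, $Q$ is homogeneous of degree $k$ and
\begin{equation}\label{same}
w_{q,t}\to Q\qquad\text{uniformly for}\ t\leq12r\ \text{and}\ q\in E_t.
\end{equation}
Let $V=\{\xi\in\Pi:\partial_\xi Q\equiv0\}$, and let $\pi$ be the orthogonal
projection to $V$.

\smallskip
\noindent{\sl Case 1.} $\dim V=n-2$. Then $Q$ is a multiple of
$\operatorname{Im}(e\cdot x+ix_1)^k$ for some $e\in\Pi$, so $\nabla Q$
vanishes only on $V$. For $i\neq l$ put $t=2\rho_i+|p_i-p_l|$. Then $t\leq7r$
and $t\leq21|p_i-p_l|$. Moreover $q_i\in E_t$, and both $p_i$ and $p_l$ lie in
$\overline{B_t(q_i)}$. By \eqref{same} and Lemma \ref{compact} b), both points
are within $o(t)$ of $q_i+V$. Thus, far enough along the sequence,
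\begin{equation*}
|\pi(p_i-p_l)|\geq\tfrac12|p_i-p_l|\geq\tfrac1{20}(\rho_i+\rho_l).
\end{equation*}
So the balls in $V$ with centres $\pi p_i$ and radii $\rho_i/20$ are disjoint.
They lie in a ball of radius $2r$, and hence
$\sum\rho_i^{n-2}\leq C(n)r^{n-2}$. (If $n=2$, there is only one $p_i$.)

\smallskip
\noindent{\sl Case 2.} $\dim V\leq n-3$. Let $q,q'\in E_t$ with
$|q-q'|\geq t$, and apply \eqref{same} at $q$ with the scale $|q-q'|$. By
Lemma \ref{compact} b), $Q$ is homogeneous of degree $k$ about every limit
$\xi$ of $(q'-q)/|q'-q|$, so $\xi\in V$. Thus $|\pi(q-q')|\geq\frac12|q-q'|$
far enough along the sequence, uniformly in $q$, $q'$ and $t$. It follows
that, for $t\leq12r$, the set $E_t$ is covered by $C(n)(r/t)^{n-3}$ balls of
radius $t$.

If $t/4<\rho_i\leq t/2$, then $q_i\in E_t$ and $|p_i-q_i|\leq t$. These points
$p_i$ are $t/20$-separated, so there are at most $C(n)(r/t)^{n-3}$ of them.
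Summing over $t=12r\cdot2^{-l}$, $l\geq0$, we get
$\sum\rho_i^{n-2}\leq C(n)r^{n-3}\sum t\leq C(n)r^{n-2}$. \qed

\medskip
We now prove the following statement by induction on the integer $k\geq1$.

\smallskip
\emph{For every $\epsilon>0$ there are $C$ and $r_*>0$ such that, if
$0<s\leq r\leq r_*$, $E\subset Z$ has diameter at most $2r$, and
$N(p,r)\leq k+1-\epsilon$ on $E$, then $E$ is covered by $C(r/s)^{n-2}$ balls
of radius $s$.}

\smallskip
For $k=1$ the set $E$ is empty, since $N\geq2$. Let $k\geq2$. By Lemma
\ref{drop}, $N(p,\theta r)\leq k+\epsilon_k$ on $E$. Split $E$ into a bounded
number of sets $E'$ of diameter at most $r'=\epsilon_k\theta r$. If $s>r'$ we
are done. Otherwise we apply Lemma \ref{cover} to each $E'$, with $r'$ in
place of $r$. Each set $E'\cap B_{t_i}(p_i)$ is covered by $C(t_i/s)^{n-2}$
balls of radius $s$. This is trivial if $s/2\leq t_i<s$, and it is the
induction hypothesis, with $\epsilon=\epsilon_k$, if $t_i\geq s$. Summing over
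$i$ completes the induction.

Finally, take $k\geq N_0$ and $\epsilon=1/2$, and split $Z$ into a bounded
number of sets of diameter at most $\min(r_*,r_0)$. \qed

\section{Proof of Theorem C}

The order $k(p)$ is a decreasing limit of continuous functions of $p$, so it
is upper semicontinuous. Hence the points of order two form an open subset of
$\Gamma^*$. Let the origin be such a point, and rotate so that
$Q_0=c_nx_1x_n$ with $c_n>0$. We first find the local structure of $\Lambda$,
and then prove that $\psi$ is smooth.

By \eqref{uniform} and Lemmas \ref{compact} c) and \ref{mono}, there are
$r_1,c,\kappa>0$ such that the following holds for all
$p\in\Gamma^*\cap B_{r_1}$ and $0<t\leq r_1$.
\begin{itemize}
\item[(i)] $b(p+te_n)>0$, and $\Lambda$ does not meet $B_{ct}(p+te_n)$. (Recall
that $w<0$ on $\Lambda$.)
\item[(ii)] If $b\leq0$ on $\Pi\cap B_{t/2}(p-te_n)$, then Lemma \ref{ray}
applies in $B_{t/4}^+(p-te_n)$ with some $\nu=e_n-\epsilon e_1$,
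$0<\epsilon<1/4$.
\item[(iii)] $\partial_\tau u\geq\kappa u$ in $B_{r_1}^+$ for all unit vectors
$\tau\in\Pi$ with $\tau_n\geq1/2$.
\end{itemize}
By (iii), $e^{-\kappa t}u(x+t\tau)$ is non-decreasing in $t$. Dividing by
$x_1$ and letting $x_1\to0$, we see that the same is true of $b$.

Let $r=r_1/4$ and $K=\{x\in\Pi:|x''|<r,\ |x_n|<2r\}$. This monotonicity,
together with (i) and $b(0)=0$, shows that
\begin{equation*}
K\cap\{b>0\}=K\cap\{x_n>\psi(x'')\},
\end{equation*}
where $\psi(0)=0$ and $\psi$ has Lipschitz constant less than $1$. The points
of the graph of $\psi$ lie in $\overline\Omega$ and satisfy $b=0$, so they are
contact points. By (i), there are no other contact points in $K$.

Consider the connected set $K^-=K\cap\{x_n<\psi(x'')\}$. It contains no
contact points. So at each $y\in K^-$ either $b(y)<0$, or $u$ vanishes in a
half ball centred at $y$. These conditions are open and mutually exclusive.
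Hence one of them holds on all of $K^-$.

\medskip
\noindent\textbf{Case a)} $b<0$ on $K^-$. We show that $\Lambda$ stays away
from the origin. Fix $r_2>0$ much smaller than $r$, and let
\begin{equation*}
F=\{x\in\overline\Lambda:\ |x''|\leq r_2,\ \
r_2\leq\psi(x'')-x_n\leq2r_2,\ \ x_1\leq r_2\}.
\end{equation*}
The set $F$ is compact, and $b<0$ on its projection to $\Pi$. So $F$ does not
meet $\Pi$, and $u<0$ on $F$ by Lemma \ref{sign}. Thus $u\leq-c_0<0$ on $F$.

Let $z\in\Lambda$ be close to the origin. Put $p=(0,z'',\psi(z''))$ and
$t=|z_n-\psi(z'')|$. By \eqref{touch}, $t>0$ and $z_1/t$ is small. By (i),
$z_n<\psi(z'')$. Then $\Pi\cap B_{t/2}(p-te_n)\subset K^-$, so (ii) applies.
It shows that $z-\frac t8\nu$ belongs to $\Lambda$ and that $u$ has the same
value there as at $z$. For the new point, $p$ is unchanged and $t$ is replaced
by $9t/8$, and \eqref{touch} again shows that its height is small compared
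with $t$. After finitely many such steps we reach a point of $F$. Hence
$u(z)\leq-c_0$, which is impossible if $z$ is close enough to the origin.

So $w$ is harmonic in a half ball and extends harmonically by odd reflection.
Since $\partial_1\partial_nw(0)>0$, the set $\{b=0\}$ is an analytic manifold
near the origin. This is alternative a).

\medskip
\noindent\textbf{Case b)} $u$ vanishes near every point of $K^-$. In
particular $u=0$ in $B_s^+(-re_n)$ for some $s<r$. If $u(x)<0$ for some
$x\in B_s^+$, then (iii) gives $u(x-re_n)<0$, which is false. So $u\geq0$ near
the origin. By Lemma \ref{sign}, near the origin
\begin{equation*}
\Lambda=\{u=0\}=\{0<x_1\leq f(x')\}
\end{equation*}
for some function $f\geq0$. We have $f>0$ on $K^-$. Elsewhere $f=0$: if
$x_n>\psi(x'')$ then $b>0$, and on the graph of $\psi$ we use \eqref{touch}.

As $u\geq0$, (K3) shows that $U(x)=u(tx)/t^2$ tends to $x_1^2/2$ as $t\to0$.
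Fix $\delta>0$. For unit vectors $\nu$ with $\nu_1\geq\delta$ we get
$\partial_\nu U-\delta U\geq-o(1)$ in $B_2^+$. This function is non-negative
on $\Pi$ and on $\Lambda(U)$. By Lemma \ref{barrier}, $\partial_\nu U\geq0$ in
$B_1^+$ for small $t$. Therefore $f$ is Lipschitz, and
\begin{equation}\label{flat}
\text{the Lipschitz constant of $f$ on $\{|x'|<t\}$ tends to zero as $t\to0$.}
\end{equation}
This part of the structure is also contained in \cite{U,SU}.

It remains to prove that $\psi$ is smooth in Case b), with $n\geq3$. We need a
boundary Harnack principle with a right-hand side. Results of this type are
known (see \cite{AS}), and we include the short proof of the version we use.

\begin{lemma}\label{bh}
For $0<\epsilon<1/(10n)$ there is $L>0$ with the following property. Let
$\mathcal O=\{x_1>f(x')\}$, where $f(0)=0$ and $f$ is $L$-Lipschitz, and let
$d=\dist(\cdot,\partial\mathcal O)$. Let $\phi$ and $Y$ be smooth in
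$\mathcal O\cap B_1$ and vanish continuously on $\partial\mathcal O\cap B_1$.
Suppose that $\phi$ is positive and harmonic, and that
$|\Delta Y|\leq Cd^{-\epsilon}$. Then, near the origin,
\begin{equation}\label{phi}
C^{-1}d^{1+\epsilon}\leq\phi\leq Cd^{1-\epsilon},
\end{equation}
and for each $q\in\partial\mathcal O$ there is a number $A_q$ with
\begin{equation*}
|A_q|\leq C,\qquad|Y-A_q\phi|\leq C|x-q|^{2-4\epsilon}.
\end{equation*}
The constants may depend on $\phi$ and $Y$, but not on $q$.
\end{lemma}

\proof The bounds \eqref{phi} follow by comparison with homogeneous harmonic
functions in cones close to a half space.

We claim that there are $\theta\in(0,1/2)$ and $L>0$ such that, if $|Y|\leq1$,
$|\Delta Y|\leq Ld^{-\epsilon}$ and $\phi(e_1/2)=1$, then
$|Y-A\phi|\leq\theta^{2-2\epsilon}$ in $\mathcal O\cap B_\theta$ for some
$|A|\leq C(n)$. Indeed, take a sequence with $L\to0$. By Carleson's estimate
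the functions $\phi$ are uniformly bounded in $B_{3/4}$, and $d^{-\epsilon}$
is bounded in $L^n$. So $\phi$ and $Y$, extended by zero, are uniformly
H\"older continuous in $B_{2/3}$. Their limits $\phi_0$ and $Y_0$ are harmonic
in $B_{2/3}^+$ and vanish on $\Pi$, and $\partial_1\phi_0(0)\geq c(n)$. With
$A=\partial_1Y_0(0)/\partial_1\phi_0(0)$ we get
$|Y_0-A\phi_0|\leq C(n)|x|^2$ in $B_{1/2}^+$. The claim follows if
$C(n)\theta^{2\epsilon}\leq1/2$.

Now centre at $q$, rescale, and divide $Y$ by a constant, so that the claim
applies. It can be iterated, because the bound on $\Delta Y$ is preserved when
$Y$ is replaced by $\theta^{2\epsilon-2}(Y-A\phi)(\theta\,\cdot)$. We obtain
numbers $A_i$ with $|Y-A_i\phi|\leq\theta^{i(2-2\epsilon)}$ in
$B_{\theta^i}(q)$ and, by \eqref{phi},
\begin{equation*}
|A_{i+1}-A_i|\leq\frac{C\theta^{i(2-2\epsilon)}}{\phi(q+\theta^ie_1/2)}
\leq C\theta^{i(1-3\epsilon)}.
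\end{equation*}
By the upper bound in \eqref{phi}, $A_q=\lim A_i$ has the required properties.
\qed

\medskip
Let $\phi=\partial_nu$. Near the origin it is harmonic in $\Omega$, positive
by (iii), and zero on $\partial\Omega$. For $2\leq j\leq n-1$ define in
$\Omega$
\begin{equation*}
\eta_j=-\frac{\partial_ju}{\phi},\qquad T_j=\partial_j+\eta_j\partial_n.
\end{equation*}
If a level set $\{u=\tau,\ x_1=s\}$ is written as a graph $x_n=X(x'')$, then
$T_j$ is differentiation with respect to $x_j$ along this graph. So the $T_j$
commute, and for every multi-index $\gamma$ in the variables $x''$ the
function $\eta_\gamma=T^\gamma x_n$ equals $\partial^\gamma X$ on the graph.

\begin{lemma}\label{comm}
For $|\gamma|\geq1$ we have
$\Delta(\phi\,\eta_\gamma)=\partial_n(\phi\,G_\gamma)$ in $\Omega$, where
$G_\gamma$ is a polynomial in the first derivatives of the functions
$\eta_{\gamma'}$ with $1\leq|\gamma'|<|\gamma|$.
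\end{lemma}

\proof Put $\lambda=\log\phi$ and
\begin{equation*}
\mathcal L\zeta=\frac{\Delta(\phi\zeta)}\phi
=\Delta\zeta+2\nabla\lambda\cdot\nabla\zeta,\qquad
\mathcal DG=\frac{\partial_n(\phi G)}\phi=\partial_nG+G\,\partial_n\lambda.
\end{equation*}
Fix $j$, and write $T=T_j$ and $\eta=\eta_j$. Since $\partial_ju$ is harmonic,
$\mathcal L\eta=0$. This is the lemma for $|\gamma|=1$, with $G_\gamma=0$. For
any smooth $\zeta$,
\begin{equation}\label{c1}
T\partial_i\zeta=\partial_iT\zeta-\partial_i\eta\,\partial_n\zeta.
\end{equation}
Differentiating $\partial_ju=-\eta\phi$ in $x_n$ gives
$T\lambda=-\partial_n\eta$. So, by \eqref{c1},
$T\nabla\lambda=-\nabla\partial_n\eta-\partial_n\lambda\,\nabla\eta$. It
follows that
\begin{align*}
\mathcal LT\zeta-T\mathcal L\zeta
&=(\mathcal L\eta)\,\partial_n\zeta+2\nabla\eta\cdot\nabla\partial_n\zeta
-2\,T\nabla\lambda\cdot\nabla\zeta
=2\,\mathcal D(\nabla\eta\cdot\nabla\zeta),\\
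T\mathcal DG-\mathcal DTG
&=-\partial_n\eta\,\partial_nG+G\,T\partial_n\lambda
=-\mathcal D(G\,\partial_n\eta).
\end{align*}
Thus $\mathcal L\eta_\gamma=\mathcal DG_\gamma$ implies
\begin{equation*}
\mathcal L(T\eta_\gamma)=\mathcal D\big(TG_\gamma-G_\gamma\,\partial_n\eta
+2\nabla\eta\cdot\nabla\eta_\gamma\big).
\end{equation*}
By \eqref{c1}, the bracket is a polynomial in the first derivatives of the
$\eta_{\gamma'}$ with $1\leq|\gamma'|\leq|\gamma|$. \qed

\medskip
Let $d=\dist(\cdot,\partial\Omega)$. We call a smooth function $G$ in $\Omega$
\emph{tame} if, for every $\epsilon>0$ and $i\geq0$, we have
$|D^iG|\leq Cd^{-i-\epsilon}$ in some neighbourhood of the origin. The
neighbourhood and $C$ may depend on $\epsilon$ and $i$. Sums and products of
tame functions are tame. By \eqref{flat}, Lemma \ref{bh} is available near the
origin for every small $\epsilon$. Also $|D^i\phi|\leq C\phi\,d^{-i}$, since
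$\phi$ is positive and harmonic.

We claim that \emph{for $|\gamma|\geq1$, the function $\eta_\gamma$ is bounded
near the origin and $\nabla\eta_\gamma$ is tame.} Suppose that this holds for
all shorter multi-indices, and put $Y=\phi\,\eta_\gamma$. If $|\gamma|=1$,
then $Y=-\partial_ju$ vanishes on $\partial\Omega$. If $|\gamma|>1$, then
$\eta_\gamma=\partial_j\eta_{\gamma'}+\eta_j\,\partial_n\eta_{\gamma'}$ for
some $j$ and some shorter $\gamma'$. So $\eta_\gamma$ is tame, and $Y$
vanishes continuously on $\partial\Omega$ by \eqref{phi}. In both cases
$G_\gamma$ is tame. By Lemma \ref{comm} and \eqref{phi}, $\Delta Y$ is tame
too.

Given $x\in\Omega$ close to the origin, let $q\in\partial\Omega$ be a nearest
point and $d=d(x)$. By Lemma \ref{bh}, $|Y-A_q\phi|\leq Cd^{2-4\epsilon}$ in
$B_{d/2}(x)$. Interior estimates for the Poisson equation give
$|D^i(Y-A_q\phi)(x)|\leq Cd^{2-i-4\epsilon}$. Dividing by $\phi$ and using
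\eqref{phi}, we get
\begin{equation*}
|D^i(\eta_\gamma-A_q)(x)|\leq Cd^{1-i-5\epsilon},\qquad i\geq0.
\end{equation*}
Since $\epsilon$ is arbitrary, this proves the claim.

Fix $l\geq1$, and take $t$ so small that all $\eta_\gamma$ with
$1\leq|\gamma|\leq l+1$ are bounded in $\Omega\cap B_{4t}$. Let $s>0$ be
smaller than $t$ and than $\min_{|x''|\leq t}f(x'',-2t)$. For $|x''|\leq t$,
the function $x_n\mapsto u(s,x'',x_n)$ vanishes at $-2t$, is positive at $2t$,
and is strictly increasing where it is positive. So for small $\tau>0$ the
equation $u(s,x'',X)=\tau$ defines a smooth function $X$ on $\{|x''|\leq t\}$.
Its $C^{l+1}$ norm is bounded independently of $s$ and $\tau$. As $\tau\to0$
and then $s\to0$, $X$ converges pointwise to $\psi$. Hence $\psi\in C^l$ near
the origin.

This argument used only \eqref{flat} and the positivity of $\partial_nu$. Both
hold at every nearby contact point. Therefore $\psi\in C^\infty$. \qed

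\begin{remark}\label{rem-dini}
In Case b) we have $\phi(te_1)=o(t)$, because the blow-up of $u$ is $x_1^2/2$.
Thus Hopf's lemma fails for the positive harmonic function $\phi$ in $\Omega$,
and $f$ is not $C^{1,\mathrm{Dini}}$ near the origin. This obstruction is
known; compare \cite{SU,An}.
\end{remark}

\section{Proof of Theorem D}

Contact points are isolated by Theorem B. Let the origin be one of them. Then
$Q_0$ is a non-zero multiple of $\operatorname{Im}(x_2+ix_1)^k$. By symmetry
it is enough to consider the side $\{x_2<0\}$. By \eqref{touch}, the points of
$\Lambda$ near the origin satisfy $x_1=o(|x_2|)$.

If $\partial_1Q_0(-e_2)>0$, then Lemma \ref{compact} c) and \eqref{weq} show
that $\Lambda$ has no points on this side near the origin.

Otherwise $\partial_1Q_0(0,x_2)=-c|x_2|^{k-1}$ for $x_2<0$, with $c>0$. Then
$\partial_2Q_0\geq c'x_1$ in $B_{2\rho}^+(-e_2)$ for some $c'>0$ and
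$\rho\in(0,1/4)$. So Lemma \ref{mono} applies in $B_{\rho t}^+(-te_2)$ for all
small $t$. In each of these half discs $\partial_2u\geq\kappa u$ for some
$\kappa>0$. If $b(-te_2)$ were positive, then $b$ would increase from there up
to the origin, which contradicts $b(0)=0$. Hence $b\leq0$ on a segment
$\{-te_2:0<t<2r\}$ free of contact points. As in the proof of Theorem C,
either $b<0$ on the whole segment, or $u$ vanishes near each of its points.

In the first case we argue as in Case a) above, with $p=0$. By Lemmas
\ref{mono} b) and \ref{ray}, a point $z\in\Lambda$ with $z_2=-t$ can be moved
to a point of $\Lambda$ with second coordinate $-(1+\rho/2)t$, without
changing the value of $u$. After finitely many steps it reaches a fixed
compact set on which $u\leq-c_0<0$. So $\Lambda$ has no points on this side
near the origin.

In the second case, consider a point $x$ close to the origin with
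$0<x_1<-\rho x_2$. If $u(x)<0$, then $u$ stays negative as $x_2$ decreases to
$-r$. This is impossible, since $u$ vanishes near $-re_2$. Hence $u\geq0$ at
all points of $\Lambda$ on this side near the origin. By Lemma \ref{sign},
these points form a set $\{0<x_1\leq f(x_2)\}$. Here $f>0$, so this set is
connected.

Thus at most two patches meet a small neighbourhood of a contact point. Near
any other point of $\Pi\cap B_1$, the set $\Lambda$ is empty or contains a
half disc centred at that point. Near an interior point, $\bar z-4\partial_zu$
with $z=x_1+ix_2$ is a Schwarz function for $\Omega$. By Sakai's theorem
\cite{Sa}, $\Lambda$ is then locally bounded by an analytic arc, by two
tangent analytic arcs or by a cusp, or else it is contained in an analytic
arc. In the last case $u$ is analytic and $\Lambda$ is an analytic set. In all
cases only finitely many patches meet a neighbourhood of the point. The last
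statement of the theorem follows by compactness. \qed

\end{document}
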